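\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\D}{\mathsf{D}}
\newcommand{\tO}{\tilde O}
\newcommand{\eps}{\varepsilon}
\def\DEF#1{\textbf{\emph{#1}}}

\begin{document}

\title{Computing the Distance Distribution\\ in Planar Graphs and Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The distance distribution of an unweighted graph lists, for every $k$, the number of pairs of vertices at distance $k$. Its generating function is known as the Hosoya polynomial. We compute it in $\tO(n^{9/5})$ expected time for planar graphs with $n$ vertices, and in $O(n^{2-1/(10h^2)})$ deterministic time for $K_h$-minor-free graphs. To our knowledge, these are the first truly subquadratic algorithms for either class. Within the same bounds we can multiply a vector by the matrix with entries $f(d(u,v))$, for an arbitrary function $f$ of the distance. We also show that a near-linear algorithm, even for treewidth $2$, would multiply $0/1$ matrices in near-quadratic time.
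\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be an undirected, unweighted graph with $n$ vertices, and let $d(u,v)$ be the number of edges in a shortest path from $u$ to $v$. The \DEF{distance distribution} of $G$ is the sequence
\[
  \nu_k ~=~ \bigl|\{\, \{u,v\}\subseteq V \mid d(u,v)=k \,\}\bigr|, \qquad k=1,\dots,n-1.
\]
Chemists study it through the \DEF{Hosoya polynomial} $\sum_k \nu_k z^k$~\cite{Hosoya}. In network analysis its prefix sums give the \DEF{neighbourhood function}, which is usually only estimated~\cite{BRV}. It determines the diameter, the Wiener index (the sum of the distances), every quantile of the distances, and every sum of the form $\sum_{u,v}f(d(u,v))$.

A companion problem is the \DEF{kernel product}. We are given a table of values $f(0),\dots,f(n-1)$ and a value $y_v$ for each vertex, and we want
\[
  \sum_{v\in V} f(d(u,v))\, y_v \qquad\text{for all } u\in V.
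\]
This is called spatially decaying aggregation~\cite{CK} or graph field integration~\cite{GFI,FTFI}. Taking $y_v=1$ gives the centrality of all the vertices for any rule of decay with distance.

In a sparse graph, breadth-first search from each vertex solves both problems in $O(n^2)$ time. A bound of $O(n^{2-\eps})$ for all sparse graphs would refute the strong exponential time hypothesis, because this is already so for the diameter~\cite{RV}. For planar and minor-free graphs, several individual statistics of the distances can be computed in truly subquadratic time. We ask whether the whole distribution can.

\paragraph{Our contribution.}
The answer is positive. We prove the following, where $\tO$ hides factors polylogarithmic in $n$.
\begin{itemize}
\item In planar graphs, the distance distribution and the kernel product can be computed in $\tO(n^{9/5})$ expected time. The output is always correct (Theorem~\ref{thm:planar}).
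\item For each fixed $h$, both problems can be solved deterministically in $O(n^{2-1/(10h^2)})$ time in $K_h$-minor-free graphs (Theorem~\ref{thm:minor}).
\item The product of two $N\times N$ matrices with entries in $\{0,1\}$ can be read off from the distance distributions of eight graphs with $O(N^2)$ vertices, treewidth $2$ and maximum degree $3$ (Theorem~\ref{thm:lower}).
\end{itemize}

Suppose that the shortest paths from a set $U$ of sources to a set $W$ of targets all pass through a vertex $s$. Then
\[
  \sum_{u\in U}\sum_{v\in W} z^{d(u,v)} ~=~
  \Bigl(\sum_{u\in U} z^{d(u,s)}\Bigr)\Bigl(\sum_{v\in W} z^{d(s,v)}\Bigr),
\]
so one product of polynomials accounts for the whole block $U\times W$. Its cost depends on the range of the exponents, which can be linear in $n$ even when $U$ and $W$ are small. We therefore need \emph{few} blocks with \emph{short} ranges. A cover of the pairs by blocks of small total size, which suffices for sums of distances, is not enough.

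We fix a threshold $\Delta$ and treat short and long distances separately. For distances up to $\Delta$ the ranges are short, and there are few blocks because a small connected set of targets admits few distance profiles. For longer distances we cut the graph into clusters of diameter $\Delta$ with $\tO(n/\Delta)$ edges between them. Inside a pair of clusters the ranges are short again. Each source divides the target cluster into Voronoi cells, one for each edge through which the cluster is entered.

Different sources may all have different cells. The main step for planar graphs is to show that many of these cells are \emph{almost} equal. The cells of one entering edge, over all the sources, behave like the regions above a family of pseudolines (Lemma~\ref{lem:aba}). Hence they leave few distinct traces on a random sample of the targets. We use one polynomial product for each trace and correct the few wrong pairs individually.

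\paragraph{Comparison to related work.}
Gaspers and Lau~\cite{GL} compute the distance distribution of a tree in $O(n\log^2 n)$ time, and that of a graph of treewidth $k$ in $2^{O(k)}n^{3/2+\eps}$ time. The use of polynomial products across a separator comes from their work. Choromanski et al.\ give fast exact kernel products for trees~\cite{FTFI}. For planar and bounded-genus graphs, they obtain near-linear time by replacing the metric with an approximation of small treewidth~\cite{GenusSink}. We know of no earlier exact $O(n^{2-\eps})$-time algorithm for either problem in planar graphs.

Cabello~\cite{Cab19} introduced Voronoi diagrams for distance problems in planar graphs. Among other results, he counts the pairs below \emph{one} given distance in $\tO(n^{15/8})$ expected time. Gawrychowski et al.~\cite{GKMSW} compute the diameter and the Wiener index in $\tO(n^{5/3})$ time. Closest to our planar result, Cabello~\cite{Cab22} combines Voronoi cells with batched polynomial arithmetic to sum a rational function of bounded degree over all the distances in $\tO(n^{9/5})$ time. These algorithms allow real edge lengths, while ours does not. On the other hand, they do not give the distribution or handle an arbitrary function $f$. For minor-free graphs, Le and Wulff-Nilsen~\cite{LW} compute the diameter and the Wiener index in $\tO(n^{2-1/(3h-1)})$ time.

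Distance profiles go back to Li and Parter~\cite{LP}. We use the bounds on their number from~\cite{FMW,LW}, and we tabulate them over a division as in~\cite{FMWN,LW}. Low-diameter decompositions were combined with such bounds by Chan et al.~\cite{CCGKLZ} for the diameter. Pseudolines appear in recent work on the planar diameter by Zheng and Prigan~\cite{ZP}. Replacing a set by a similar one and correcting the difference is a known device in matrix multiplication~\cite{BL}.

Our reduction is analogous to the folklore reduction from matrix multiplication to text-to-pattern Hamming distances~\cite{CJS}. It sets the distribution apart from the sum of the inverse distances, which takes near-linear time for bounded treewidth~\cite{Cab22}.

\paragraph{Computation model.}
We use a word RAM with words of $O(\log n)$ bits. For the kernel product, the values lie in an arbitrary commutative ring, and each addition, subtraction and multiplication counts as one step. There are no divisions. For the distance distribution all the numbers fit in $O(1)$ words, so the bounds are ordinary word RAM bounds. Hidden constants may depend on $h$.

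\paragraph{Roadmap.}
Section~\ref{sec:prelim} collects the common tools, including the algorithm for short distances. Section~\ref{sec:minor} treats minor-free graphs and Section~\ref{sec:planar} treats planar graphs; neither depends on the other. The reduction is in Section~\ref{sec:lower}.

\section{Preliminaries}
\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$, and $d_F$ for the distance in a graph $F$ other than $G$. Pairs in different components are ignored in both problems, so we assume that $G$ is connected. We also assume that $n$ is large. Until Section~\ref{sec:lower}, $G$ is $K_h$-minor-free for a fixed $h\ge 3$, and thus it has $O(n)$ edges. A set of vertices is \DEF{connected} if it induces a connected subgraph.

\subsection{Algebraic computations}

Give each vertex $v$ two weights $x_v,y_v$ from a commutative ring. For $U,W\subseteq V$ let
\[
  \D(U,W) ~=~ \sum_{u\in U}\sum_{v\in W} x_u\, y_v\, z^{d(u,v)}, \qquad \D(G)=\D(V,V).
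\]
We call the vertices of $U$ \DEF{sources} and those of $W$ \DEF{targets}. Our algorithms accumulate their output in an array indexed by the exponent, so adding one monomial takes constant time. They are \DEF{oblivious}: the sequence of ring operations does not depend on the weights.

\begin{lemma}
\label{lem:block}
Let $(a_u)_{u\in U}$ and $(c_v)_{v\in W}$ be two families of integers, each contained in an interval of length $L$. We can add $\sum_{u\in U}\sum_{v\in W}x_uy_vz^{a_u+c_v}$ to the output in $\tO(|U|+|W|+L)$ time.
\end{lemma}
\begin{proof}
The sum is the product of $\sum_u x_uz^{a_u}$ and $\sum_v y_vz^{c_v}$. After a shift, both have degree at most $L$. Such polynomials can be multiplied with $\tO(L)$ operations over any ring~\cite{CKa}.
\end{proof}

\begin{lemma}
\label{lem:transfer}
If an oblivious algorithm computes $\D(G)$ in time $T\ge n$, then the distance distribution and the kernel product can be computed in $O(T)$ time.
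\end{lemma}
\begin{proof}
Set all the weights to $1$ and work modulo $n^2+1$. The coefficient of $z^k$ is then $2\nu_k$ for each $k\ge1$.

For the kernel product, record the ring operations of the algorithm. Append $O(n)$ operations that multiply the coefficient of $z^k$ by $f(k)$ and add the results. This is a division-free straight-line program for $\sum_{u,v}x_uy_vf(d(u,v))$. By the theorem of Baur and Strassen~\cite{BS}, all its partial derivatives can be evaluated with a constant factor of overhead. The derivative with respect to $x_u$ is $\sum_v f(d(u,v))y_v$.
\end{proof}

\subsection{Clusters and divisions}

We need two decompositions. The first is the ball-growing construction of Awerbuch~\cite{Awe}.

\begin{lemma}
\label{lem:clusters}
Given $1\le g\le n$, in $\tO(n)$ time we can partition $V$ into \DEF{clusters} so that each cluster induces a connected subgraph of diameter at most $\Delta=O((n/g)\log n)$, and $O(g)$ edges join different clusters.
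\end{lemma}
\begin{proof}
Grow a ball in the remaining graph, one layer at a time. Stop when at most $(g/n)(1+i)$ edges leave it, where $i$ is the number of edges inside it. Make the ball a cluster, delete it, and repeat. Each step that does not stop multiplies $1+i$ by at least $1+g/n$, which bounds the radius. At most $(g/n)(n+|E|)=O(g)$ edges are cut.
\end{proof}

Let $b_P$ be the number of edges leaving a cluster $P$, so $\sum_P b_P=O(g)$. If there are several clusters, each has $b_P\ge1$. Vertices at distance more than $\Delta$ lie in different clusters. Therefore
\begin{equation}
\label{eq:far}
  \D(G) \quad\text{and}\quad \sum_{P\ne P'}\D(P',P) \quad\text{have the same coefficients in degrees above }\Delta.
\end{equation}

The second decomposition is a partition of $E$ into subgraphs called \DEF{pieces}. The \DEF{boundary} $\partial Q$ of a piece $Q$ consists of its vertices that also belong to another piece. For $2\le R<n$, there is such a partition in which each piece has at most $R$ vertices and $\sum_Q|\partial Q|=O(n/\sqrt R)$. It is obtained in $\tO(n^{3/2})$ time by applying the separator algorithm of Alon, Seymour and Thomas~\cite{AST} recursively, as in Frederickson~\cite{Fre}. Splitting each piece into its components does not change the total boundary, so we take the pieces to be connected. We call the result an \DEF{$R$-division}. Each piece has a boundary vertex. Thus there are $O(n/\sqrt R)$ pieces, and $\sum_Q|V(Q)|=O(n)$.

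\subsection{Short distances}

Let $K$ be a set of vertices with a reference vertex $v_K\in K$. The \DEF{profile} of $u$ on $K$ is the vector $(d(u,v)-d(u,v_K))_{v\in K}$. We say that $G$ has \DEF{profile exponent} $\alpha\ge1$ if, for every connected set $K$, the vertices of $G$ have $O(|K|^\alpha)$ distinct profiles on $K$.

\begin{lemma}
\label{lem:short}
Suppose that $G$ has profile exponent $\alpha$. For any $\Delta\geq 1$ and any integer $2\le r<\sqrt n$, the coefficients of $\D(G)$ of degree at most $\Delta$ can be computed in time
\[
  \tO\bigl(n^{3/2}+n^2/r+nr^{\alpha-1}\Delta+nr^{2\alpha}\bigr).
\]
\end{lemma}
\begin{proof}
Compute an $r^2$-division. In each piece, take an Euler tour of a spanning tree and cut it into walks of $r$ edges, the last one possibly shorter. We call the vertex set of such a walk a \emph{strand}. There are $O(n/r)$ strands, each connected and of size at most $r+1$. Assign each vertex of $G$ to one strand that contains it.

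We first identify the profiles. Fix a piece $Q$ and run a breadth-first search in $G$ from each vertex of $\partial Q$. Considering the longest suffix of a shortest path that uses only edges of $Q$, we see that
\[
  d(u,v)=\min_{s\in\partial Q}\bigl(d(u,s)+d_Q(s,v)\bigr) \qquad\text{for } u\notin V(Q),\ v\in V(Q).
\]
For $u\in V(Q)$ the same formula holds with the additional candidate $d_Q(u,v)$. In particular, two vertices outside $Q$ have the same profile on $V(Q)$ if and only if they have the same profile on $\partial Q$. We sort the vertices outside $Q$ into classes by the latter profile, and we put each vertex of $Q$ in a class of its own. This gives $O(|V(Q)|^\alpha)$ classes.

For one representative of each class, compute the distances to $V(Q)$ by running Dijkstra's algorithm in $Q$ with the initial labels given by the formula. For each strand $K$ of $Q$, sort the representatives by their profile on $K$. The time spent on $Q$ is $\tO(n|\partial Q|+|V(Q)|^{\alpha+1})$, and over all the pieces it is $\tO(n^2/r+nr^{2\alpha})$. The distances to $V(Q)$ from a vertex $u$ and from its representative differ by a known constant. Hence, for any $u$ and any strand $K$, we now get $d(u,v_K)$ and a pointer to the profile of $u$ on $K$ in constant time.

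Fix a strand $K$. Discard the sources with $d(u,v_K)>\Delta+r$, since they are at distance more than $\Delta$ from all of $K$. Group the others by their profile on $K$. For each of the $O(r^\alpha)$ groups, apply Lemma~\ref{lem:block} to the group and to the targets assigned to $K$, with $a_u=d(u,v_K)$ and with $c_v$ the entry of the profile at $v$. Then $a_u+c_v=d(u,v)$. This takes $\tO(n+r^\alpha(\Delta+r))$ time per strand. Each pair at distance at most $\Delta$ is counted exactly once, and summing over the strands gives the claimed bound.
\end{proof}

\section{Minor-free graphs}
\label{sec:minor}

It remains to handle pairs in different clusters. In this section we do so with a cost that is polynomial in the size of the separator.

\subsection{Preliminaries on VC-dimension}

\begin{theorem}[Le and Wulff-Nilsen~\cite{LW}]
\label{thm:LW}
Let $s_0,\dots,s_k$ be vertices of an undirected $K_h$-minor-free graph, and let $M\subseteq\mathbb R$. The family of sets
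\[
  \{(j,\mu)\in[k]\times M \mid d(v,s_j)-d(v,s_0)\le\mu\}, \qquad v\in V,
\]
has VC-dimension at most $h-1$.
\end{theorem}

By the Sauer--Shelah lemma, any $k\geq 1$ tests of the form $d(v,s)-d(v,s_0)\le\mu$, with a common $s_0$, split $V$ into $O(k^{h-1})$ classes. A profile on a connected set $K$ has integer entries of absolute value less than $|K|$, so it is determined by $O(|K|^2)$ such tests. Thus $G$ has profile exponent $2(h-1)$.

\subsection{Across a separation}

\begin{lemma}
\label{lem:minorsep}
Let $U,W\subseteq V$, and suppose that every path from $U$ to $W$ meets $\{s_1,\dots,s_b\}$. For any integer $q\ge1$ we can compute $\D(U,W)$ in time
\[
  \tO\bigl(b^2(qb)^{h-1}n+b^3|U||W|/q\bigr).
\]
\end{lemma}
\begin{proof}
Compute the distances from $s_1,\dots,s_b$. Assign each pair $(u,v)\in U\times W$ to the smallest index $i$ that minimizes $d(u,s_i)+d(s_i,v)$; the minimum is $d(u,v)$. We treat each $i$ in turn. For $j\ne i$ put
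\[
  \psi_j(v)=d(v,s_j)-d(v,s_i), \qquad
  \theta_j(u)=d(u,s_i)-d(u,s_j)+\begin{cases}1&\text{if } j<i,\\ 0&\text{if } j>i.\end{cases}
\]
The pair $(u,v)$ is assigned to $i$ exactly when $\psi_j(v)\ge\theta_j(u)$ for all $j\neq i$.

For each $j$, sort the multiset of values $\theta_j(u)$, $u\in U$. Let $M_j$ contain the values of ranks $\lceil k|U|/q\rceil$ for $k\in[q]$, together with $\pm\infty$. At most $|U|/q$ sources have $\theta_j(u)$ strictly between two given consecutive elements of $M_j$. Group the targets by the outcomes of the tests $\psi_j(v)\ge\mu$, for all $j$ and all $\mu\in M_j$. These tests are complementary to $\psi_j(v)\le\mu-1$, so Theorem~\ref{thm:LW} shows that there are $O((qb)^{h-1})$ groups.

Fix a group $W'$. For each $j$ there are consecutive $\mu_j,\mu'_j\in M_j$ with $\mu_j\le\psi_j(v)<\mu'_j$ for all $v\in W'$. Call a source \emph{undecided} if $\mu_j<\theta_j(u)<\mu_j'$ for some $j$. There are at most $b|U|/q$ undecided sources, and we test each of their pairs with $W'$ in $O(b)$ time. For every other source, either all or none of its pairs with $W'$ are assigned to $i$, and we can tell which in $O(b)$ time. One application of Lemma~\ref{lem:block}, with $a_u=d(u,s_i)$, $c_v=d(s_i,v)$ and $L=n$, handles all the sources of the first kind. The time for $W'$ is $\tO(bn+b^2|U||W'|/q)$. Summing over the groups and over $i$ proves the lemma.
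\end{proof}

\subsection{Final algorithm}

\begin{theorem}
\label{thm:minor}
Fix $h\ge3$. In a $K_h$-minor-free graph with $n$ vertices, the distance distribution and the kernel product can be computed deterministically in $O(n^{2-1/(10h^2)})$ time.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:transfer} it suffices to compute $\D(G)$. Put $k=h-1$ and
\[
  g=n^{1/(5k+3)},\qquad q=\lceil g^4\rceil,\qquad r=\lceil g^{1/(2k)}\rceil .
\]
Compute the clusters of Lemma~\ref{lem:clusters}, so $\Delta=\tO(n/g)$. Lemma~\ref{lem:short} with $\alpha=2k$ gives the coefficients of degree at most $\Delta$ in time
\[
  \tO\bigl(n^{3/2}+n^2/r+n^2r^{2k-1}/g+ng^2\bigr)=\tO(n^2/r).
\]
If there is only one cluster, we are done. Otherwise, for each cluster $P$ we apply Lemma~\ref{lem:minorsep} with $U=V\setminus P$, $W=P$, and the at most $b_P$ vertices of $P$ that have a neighbour outside $P$. Since $\sum_Pb_P=O(g)$, the total time is
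\[
  \tO\bigl(g^{k+2}q^kn+g^3n^2/q\bigr)=\tO\bigl(g^{5k+2}n+n^2/g\bigr)=\tO(n^2/g).
\]
By~\eqref{eq:far} this yields the remaining coefficients. The algorithm takes $\tO(n^{2-1/(2k(5k+3))})$ time, and $2k(5k+3)<10h^2$.
\end{proof}

\section{Planar graphs}
\label{sec:planar}

Planarity improves both parts of the algorithm. For short distances it gives profile exponent $2$. For long distances it gives a bound on the number of traces of the Voronoi cells, and a compact representation of those cells. We fix an embedding of $G$ in the plane.

\subsection{Preliminaries on planar graphs}

\begin{theorem}[Fredslund-Hansen, Mozes and Weimann~\cite{FMW}]
\label{thm:FMW}
In a connected, unweighted plane graph, the vertices have $O(k^2)$ distinct profiles on the vertex set of a face whose boundary walk has $k$ edges.
\end{theorem}

\begin{lemma}
\label{lem:profiles}
Planar graphs have profile exponent $2$.
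\end{lemma}
\begin{proof}
Let $K$ be connected. We may assume that $|K|\ge3$. Cut the plane open along a spanning tree of $G[K]$: each edge of the tree is doubled, and each vertex of $K$ gets one copy for each of its corners in the tree. We obtain a connected plane graph $G'$ with a new face $F$ of length $2|K|-2$. Write $\bar w\in K$ for the vertex of which $w\in V(F)$ is a copy. For $u\notin K$ and $v\in K$ we have
\[
  d(u,v)=\min_{w\in V(F)}\bigl(d_{G'}(u,w)+d(\bar w,v)\bigr).
\]
Indeed, walks in $G'$ project to walks in $G$, and a shortest $u$-$v$ path lifts to $G'$ up to its first vertex in $K$. Thus the profile of $u$ on $V(F)$ in $G'$ determines its profile on $K$ in $G$. Theorem~\ref{thm:FMW} gives $O(|K|^2)$ profiles, and the vertices of $K$ add at most $|K|$ more.
\end{proof}

Let $Z$ be a tree in $G$. Walking around $Z$ defines a cyclic order on the edges with exactly one endpoint in $Z$. All our topological arguments use the following fact.

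\begin{lemma}
\label{lem:cross}
Let $e_0,e_1,e_2,e_3$ be distinct edges leaving $Z$, in this cyclic order. Suppose that $X$ and $X'$ are connected sets disjoint from $Z$, that $X$ contains the outer endpoints of $e_0$ and $e_2$, and that $X'$ contains those of $e_1$ and $e_3$. Then $X$ and $X'$ intersect.
\end{lemma}
\begin{proof}
Otherwise, contract $Z$ to a point. A path in $X$ closes a cycle with $e_0,e_2$, and a path in $X'$ closes a cycle with $e_1,e_3$. The two cycles meet only at that point and cross there, which contradicts the Jordan curve theorem.
\end{proof}

To break ties, give each edge $e$ the length $\lambda(e)=n^7+\xi_e$, with the $\xi_e$ independent and uniform in $[n^6]$. We write $\delta$ for distances with respect to $\lambda$. In any subgraph, a $\lambda$-shortest path has the minimum number of edges. By the isolation lemma~\cite{MVV} and a union bound over the pairs, with probability $1-O(n^{-3})$ all the $\lambda$-shortest paths in $G$ are unique. Uniqueness will be used only to bound the running time.

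\subsection{Voronoi cells}
\label{sec:cells}

Until Section~\ref{sec:final}, we fix a cluster $P$ with $m$ vertices and the vertex set $H$ of a component of $G-P$. The graph $B=G-H$ is connected and contains $G[P]$. The edges leaving $H$ are the \DEF{sites}, and $b$ denotes their number. We write a site as $e=o_ep_e$, with $o_e\in H$ and $p_e\in P$, and we fix an arbitrary order on the sites.

Let $T_e$ be a $\lambda$-shortest-path tree of $B$ rooted at $p_e$. Let $<_e$ be its preorder, where the children of a vertex are visited clockwise starting from the edge to its parent, or from $e$ at the root. If $Z$ is a subtree of $T_e$ containing the root, then a walk around $Z$ starting at $e$ meets the tree edges that leave $Z$ in the order $<_e$ of their outer endpoints. Distinct such edges lead to disjoint subtrees, which are intervals of $<_e$.

For a source $u\in H$ and a vertex $v$ of $B$, define
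\[
  \phi_e(u,v)=\delta(u,o_e)+\lambda(e)+\delta_B(p_e,v).
\]
For a given $u$, a site $e'$ \DEF{beats} $e$ at $v$ if $(\phi_{e'}(u,v),e')$ is lexicographically smaller than $(\phi_e(u,v),e)$. The \DEF{cell} $C(u,e)$ is the set of vertices of $B$ at which no site beats $e$. For each $u$, the cells partition $V(B)$. A shortest path from $u$ to $v$ leaves $H$ for the last time through some site, so $\min_e\phi_e(u,v)=\delta(u,v)$. Consequently
\begin{equation}
\label{eq:cell}
  d(u,v)=d(u,o_e)+1+d_B(p_e,v) \qquad\text{for all } v\in C(u,e).
\end{equation}

If $e'$ beats $e$ at $w$, it also beats $e$ at every descendant $v$ of $w$ in $T_e$. Indeed, from $w$ to $v$ the value $\phi_e$ grows by exactly $\delta_B(w,v)$, and $\phi_{e'}$ grows by at most that much. Hence a nonempty cell $C(u,e)$ is a subtree of $T_e$ containing the root.

Suppose that $C(u,e)$ is nonempty, and let $v$ be a vertex of $B$ outside it. Let $\bar v$ be the first vertex outside $C(u,e)$ on the path in $T_e$ from the root to $v$. The \DEF{label} of $v$, with respect to $u$ and $e$, is the site whose cell contains $\bar v$. The label beats $e$ at $\bar v$, and therefore at $v$.

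\begin{lemma}
\label{lem:labels}
Fix $u\in H$.
\begin{enumerate}
\item[(i)] Let $v_1<_ev_2<_ev_3$ be outside a nonempty cell $C(u,e)$. If $v_1$ and $v_3$ have the same label, then $v_2$ has it too.
\item[(ii)] There are at most $6b$ pairs $(e,e')$ such that $e'$ occurs as a label with respect to $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), suppose that $v_1,v_3$ have label $e'$ and that $v_2$ has label $e''\ne e'$. Then $\bar v_2$ differs from $\bar v_1$ and $\bar v_3$, so $\bar v_1<_e\bar v_2<_e\bar v_3$. Apply Lemma~\ref{lem:cross} to the tree $C(u,e)$, the edge $e$, and the tree edges entering $\bar v_1,\bar v_2,\bar v_3$. The set $X=H\cup C(u,e'')$ is connected through the edge $e''$. The set $X'=C(u,e')$ is connected and disjoint from $X$. This is a contradiction.

For (ii), each such pair corresponds to two adjacent cells. Contracting the cells gives a planar graph with at most $b$ vertices, and hence at most $3b$ adjacent pairs.
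\end{proof}

\subsection{Traces of the cells}

A family of subsets of an ordered set is \DEF{ABA-free} if it has no two members $C,C'$ with elements $v_1<v_2<v_3$ such that $v_1,v_3\in C\setminus C'$ and $v_2\in C'\setminus C$. Keszegh and P\'alv\"olgyi~\cite{KP} introduced this notion to describe the regions above pseudolines. We now fix the site and vary the source.

\begin{lemma}
\label{lem:aba}
Assume that the $\lambda$-shortest paths in $G$ are unique. For each site $e$, the family $\{C(u,e)\mid u\in H\}$ is ABA-free with respect to $<_e$.
\end{lemma}
\begin{proof}
Write $o=o_e$, and let $\pi(u,v)$ be the $\lambda$-shortest $u$-$v$ path. Call $v$ \emph{active} if it belongs to some cell of the family. If $v\in C(u,e)$, then the walk that defines $\phi_e(u,v)$ is $\pi(u,v)$. Hence, for an active $v$, the path $\pi(o,v)$ consists of $e$ and a path in $T_e$. Moreover, only one site can attain $\min_{e'}\phi_{e'}(u,v)$, namely the last edge of $\pi(u,v)$ that leaves $H$. It follows that, for all $u\in H$ and all active $v$,
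\begin{equation}
\label{eq:through}
  v\in C(u,e) \iff o\in\pi(u,v) \iff \delta(u,v)=\delta(u,o)+\delta(o,v).
\end{equation}

Suppose that $C=C(u,e)$, $C'=C(u',e)$ and $v_1<_ev_2<_ev_3$ violate the claim. The set $Z=C\cap C'$ is a subtree of $T_e$ containing the root. Let $w_i$ be the first vertex outside $Z$ on the tree path to $v_i$, and let $L_i$ be the tree path from $w_i$ to $v_i$. Both cells are closed under taking ancestors, so
\[
  L_1,L_3\subseteq C\setminus C' \qquad\text{and}\qquad L_2\subseteq C'\setminus C.
\]
In particular, $w_2$ differs from $w_1$ and $w_3$, and thus $w_1<_ew_2<_ew_3$. Consider the connected sets
\[
  X=\pi(u,o)\cup\pi(u,v_2)\cup L_2, \qquad X'=\pi(u',v_1)\cup\pi(u',v_3)\cup L_1\cup L_3.
\]
We show that $Z$, $X$ and $X'$ are pairwise disjoint. This contradicts Lemma~\ref{lem:cross} for $e$ and the tree edges entering $w_1,w_2,w_3$.

First, $X$ avoids $C$. The vertices of $C$ are farther from $u$ than $o$ is, so they are not on $\pi(u,o)$. If $\pi(u,v_2)$ contained a vertex of $C$, it would contain $o$, and~\eqref{eq:through} would give $v_2\in C$. The same argument shows that $X'$ avoids $C'$. Therefore both sets avoid $Z$, the set $X$ avoids $L_1\cup L_3$, and $X'$ avoids $L_2$.

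It remains to show, for $i\in\{1,3\}$, that $\pi(u',v_i)$ meets neither $\pi(u,o)$ nor $\pi(u,v_2)$. Suppose that it meets $\pi(u,o)$ at $w$. Since $v_i\in C$, the path $\pi(u,v_i)$ passes through $w$ and then $o$. Thus $o$ lies on $\pi(w,v_i)$, which is a part of $\pi(u',v_i)$. This gives $v_i\in C'$, a contradiction. Suppose instead that $\pi(u',v_i)$ meets $\pi(u,v_2)$. Exchanging the two paths at a common vertex, and then using~\eqref{eq:through} for the four pairs, we get
\begin{align*}
  \delta(u,v_i)+\delta(u',v_2) ~&\le~ \delta(u,v_2)+\delta(u',v_i)\\
  &<~ \delta(u,o)+\delta(o,v_2)+\delta(u',o)+\delta(o,v_i)
  ~=~ \delta(u,v_i)+\delta(u',v_2),
\end{align*}
which is again a contradiction.
\end{proof}

The \DEF{trace} of a set $C$ on $W$ is $C\cap W$. The traces of an ABA-free family are ABA-free. The next bound is the analogue of the classical bound on $({\le}k)$-sets in the plane. Our proof adapts the trie argument of~\cite{FMW}.

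\begin{lemma}
\label{lem:count}
An ABA-free family on $p$ elements has at most $pk+1$ members of size at most $k$.
\end{lemma}
\begin{proof}
Store the characteristic vectors of these members in a binary trie. The number of leaves is one more than the number of nodes with two children. Such a node is a prefix of length $i\le p-1$ with $j\le k-1$ ones. We claim that $(i,j)$ determines the node.

Two different prefixes with the same $(i,j)$ have positions $i_1<i_2$ at which one reads $1,0$ and the other reads $0,1$. If both have two children, some member $C$ continues the first with $1$, and some member $C'$ continues the second with $0$. Then $i_1,i+1\in C\setminus C'$ and $i_2\in C'\setminus C$, which is forbidden.
\end{proof}

\subsection{Representing the cells}

We cannot afford to list the cells, but we need to compare them. The following structure combines persistent representations of bisectors, as in~\cite{GKMSW}, with unique names for equal subsets, as in~\cite{FMW}.

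\begin{lemma}
\label{lem:represent}
Suppose that we are given $O(\log n)$ subsets of $P$, called samples. After $\tO(bn+b^2m)$ preprocessing time, for any $u\in H$ we can construct representations of all the sets $C(u,e)\cap P$ in $\tO(b^2)$ total time. A representation gives the size of the set. It also lets us list the set, its trace on a sample, or its symmetric difference with another represented set for the same site. Each listing takes $\tO(1+k)$ time, where $k$ is the size of the output.
\end{lemma}
\begin{proof}
We compute the distances, with and without the lengths $\lambda$, from each $o_e$ in $G$ and from each $p_e$ in $B$. We equip each $T_e$ with jump pointers to ancestors. This takes $\tO(bn)$ time.

For each site $e$, fix a balanced binary tree whose leaves are the vertices of $P$ in the order $<_e$. We identify a node with the interval $J$ of leaves below it. A \emph{record} for a subset $S\subseteq J$ stores:
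\begin{itemize}
\item the size $|S|$, and the first and last elements of $J\setminus S$, if any;
\item one bit for each sample, telling whether the sample meets $S$;
\item if $J$ is not a leaf, pointers to the records for the traces of $S$ on the two children of $J$.
\end{itemize}
Each leaf has two records. For each internal node we keep a dictionary indexed by pairs of pointers, so that no subset gets two records. A record is found or created from its children in $\tO(1)$ time. We represent a subset of $P$ by its record at the root. The listings are done by descending only into records that are nonempty, that meet the sample, or that differ for the two sets, respectively.

For a site $e'\ne e$, sort $P$ by $\delta_B(p_{e'},v)-\delta_B(p_e,v)$. For any source, the set $S_{e'}$ of vertices of $P$ at which $e'$ does not beat $e$ is a suffix of this list. We build the records for all the suffixes by inserting one vertex at a time, which creates $O(\log n)$ records per insertion. Over all the pairs of sites this takes $\tO(b^2m)$ time. If $b=1$, the only set needed is $P$ itself; assume from now on that $b\ge2$.

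Consider a source $u$. Finding the cell that contains a given vertex takes $O(b)$ time. Computing a label takes $\tO(b)$ time, by binary search along a tree path. For each site $e$, we first test whether $p_e\in C(u,e)$; if not, the cell is empty. Otherwise we locate the sets $S_{e'}$ by binary search. We then construct the record of $C(u,e)\cap P=\bigcap_{e'\neq e}S_{e'}$ recursively, starting at the root.

At a node $J$, the records of the sets $S_{e'}\cap J$ give, in $O(b)$ time, the first and the last vertex of $J$ outside the cell. If there is no such vertex, we return any of these records. If the two vertices have the same label $e'$, then by Lemma~\ref{lem:labels}(i) all the vertices of $J$ outside the cell have label $e'$. Thus $e'$ beats $e$ at each of them, and $C(u,e)\cap J=S_{e'}\cap J$. We return that record. If the labels differ, we recurse on the two children and combine the results.

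By Lemma~\ref{lem:labels}(i), on each level of the tree for $e$ the number of nodes at which we recurse is at most the number of labels with respect to $e$. By part (ii), we visit $O(b\log n)$ nodes over all the sites. Each visit takes $\tO(b)$ time.
\end{proof}

\subsection{Across a separation}

Fix a parameter $t\ge\log n$. For each power of two $\sigma$ with $1\le\sigma\le2m$, choose a sample $W_\sigma$ by taking each vertex of $P$ independently with probability $\min\{1,t/\sigma\}$. The samples are independent of $\lambda$, and hence of the cells. With probability $1-O(n^{-3})$, the following hold for all $\sigma$, all sites $e$ and all $u,u'\in H$.
\begin{enumerate}
\item[(S1)] $|W_\sigma|=O(mt/\sigma)$.
\item[(S2)] If $|C(u,e)\cap P|\le\sigma$, then $|C(u,e)\cap W_\sigma|=O(t)$.
\item[(S3)] If $C(u,e)$ and $C(u',e)$ have the same trace on $W_\sigma$, then they differ in $O((\sigma/t)\log n)$ vertices of $P$.
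\end{enumerate}
The first two properties follow from Chernoff bounds. The third holds because a fixed set of $k$ vertices avoids $W_\sigma$ with probability at most $\exp(-kt/\sigma)$. We run the preprocessing of Lemma~\ref{lem:represent} with these samples.

\begin{lemma}
\label{lem:planarsep}
Let $P'\subseteq H$ be a cluster. After the preprocessing, there is an algorithm that always computes $\D(P',P)$ correctly. If the $\lambda$-shortest paths are unique and (S1)--(S3) hold, it takes time
\[
  \tO\bigl((b^2+bt)|P'|+bmt^2+b^2t^2\Delta+m|P'|/t\bigr).
\]
\end{lemma}
\begin{proof}
Construct the representations for all $u\in P'$, in $\tO(b^2|P'|)$ time. Fix a site $e$ and write
\[
  C_u=C(u,e)\cap P,\qquad a_u=d(u,o_e)+1,\qquad c_v=d_B(p_e,v).
\]
By~\eqref{eq:cell}, $\D(P',P)$ is the sum over the sites of $\sum_{u\in P'}\sum_{v\in C_u}x_uy_vz^{a_u+c_v}$. The values $a_u$ lie in an interval of length $\Delta$, because $P'$ has diameter at most $\Delta$. The values $c_v$, $v\in P$, lie in $[0,\Delta]$, because $B$ contains $G[P]$.

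We ignore the sources with $C_u=\emptyset$. The \emph{scale} of any other source is the smallest power of two $\sigma$ with $\sigma\ge\max\{|C_u|,m/b\}$. Group the sources by their scale $\sigma$ and their trace $C_u\cap W_\sigma$. By (S2), listing and sorting the traces takes $\tO(t|P'|)$ time. By (S1), (S2) and Lemmas~\ref{lem:aba} and~\ref{lem:count}, the number of groups of scale $\sigma$ is
\begin{equation}
\label{eq:groups}
  O(mt^2/\sigma)=O(bt^2).
\end{equation}

For each group $\Gamma$, let $C^*$ be the set $C_u$ of one of its members. Then
\begin{align*}
  \sum_{u\in\Gamma}\sum_{v\in C_u}x_uy_vz^{a_u+c_v}
  ~=~&\sum_{u\in\Gamma}\sum_{v\in C^*}x_uy_vz^{a_u+c_v}\\
  &+\sum_{u\in\Gamma}\Bigl(\sum_{v\in C_u\setminus C^*}x_uy_vz^{a_u+c_v}-\sum_{v\in C^*\setminus C_u}x_uy_vz^{a_u+c_v}\Bigr).
\end{align*}
This identity holds for any grouping, so the random choices do not affect correctness.

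For the first term on the right, we list $C^*$ and use Lemma~\ref{lem:block}, in $\tO(|\Gamma|+\sigma+\Delta)$ time. By~\eqref{eq:groups}, the total over the groups, the $O(\log n)$ scales and the $b$ sites is $\tO(b|P'|+bmt^2+b^2t^2\Delta)$.

For the second term, we list each symmetric difference and add its monomials one at a time. By (S3), this takes $\tO(1+\sigma/t)$ time for a source and a site. For a fixed source, the sets $C(u,e)\cap P$ partition $P$. Hence its scales, summed over the sites, are at most $2(m+b\cdot m/b)=4m$. All the corrections together take $\tO(b|P'|+m|P'|/t)$ time.
\end{proof}

\subsection{Final algorithm}
\label{sec:final}

\begin{theorem}
\label{thm:planar}
In a planar graph with $n$ vertices, the distance distribution and the kernel product can be computed by a Las Vegas algorithm in $\tO(n^{9/5})$ expected time.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:transfer} it suffices to compute $\D(G)$. Put $g=n^{2/5}$ and $r=t=\lceil n^{1/5}\rceil$. Compute the clusters of Lemma~\ref{lem:clusters}, so $\Delta=\tO(n^{3/5})$. By Lemmas~\ref{lem:short} and~\ref{lem:profiles}, the coefficients of degree at most $\Delta$ take
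\[
  \tO\bigl(n^{3/2}+n^2/r+nr\Delta+nr^4\bigr)=\tO(n^{9/5})
\]
time. For the other coefficients we use~\eqref{eq:far}.

For each cluster $P$ and each component $H$ of $G-P$, choose the samples and run the preprocessing of Lemma~\ref{lem:represent}. For a fixed $P$, the numbers of sites of the components add up to $b_P$. The total time is therefore $\tO(gn+g^2n)$.

Consider an unordered pair of distinct clusters, and name them $P,P'$ so that $b_P\le b_{P'}$. Since $P'$ is connected, it lies in a single component of $G-P$, which has $b\le b_P\le b_{P'}$ sites. We compute $\D(P',P)$ with Lemma~\ref{lem:planarsep}. We compute $\D(P,P')$ in the same way, after exchanging the weights $x$ and $y$. Summing over the pairs of clusters, the terms in the bound of the lemma give
\begin{align*}
  \sum (b^2+bt)|P'| ~&\le~ n\sum_P(b_P^2+b_Pt) ~=~ O(ng^2+ngt),\\
  \sum b\,|P|\,t^2 ~&\le~ nt^2\sum_{P'}b_{P'} ~=~ O(ngt^2),\\
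  \sum b^2t^2\Delta ~&\le~ t^2\Delta\sum_{P,P'}b_Pb_{P'} ~=~ O(g^2t^2\Delta),\\
  \sum |P||P'|/t ~&\le~ n^2/t.
\end{align*}
Each of these is $\tO(n^{9/5})$.

There are $O(g)$ pairs $(P,H)$. With probability at least $1/2$, the shortest paths are unique and (S1)--(S3) hold for all these pairs, and then the time bounds apply. If the algorithm exceeds the bound, we restart it with new random choices. The expected number of attempts is at most $2$. Any attempt that finishes is correct, and it is oblivious to the weights.
\end{proof}

\section{A reduction from matrix multiplication}
\label{sec:lower}

\begin{theorem}
\label{thm:lower}
Let $A$ and $B$ be $N\times N$ matrices with entries in $\{0,1\}$. In $O(N^2)$ time we can construct eight planar graphs, each with $O(N^2)$ vertices, treewidth $2$ and maximum degree $3$, such that the integer product $AB$ can be computed from their distance distributions in $O(N^2)$ time.
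\end{theorem}
\begin{proof}
Put $\Lambda=N+3$. Take two paths, the \emph{rails}, whose vertices have heights $-N,\dots,N^2$. For each $i\in[N]$, join the two vertices of height $-i$ by a path with $\Lambda$ edges, the \emph{row rung} $i$. For each $j\in[N]$, do the same at height $jN$ to get the \emph{column rung} $j$. Number the vertices of each rung $0,\dots,\Lambda$, starting at the first rail.

The distance between position $p$ of row rung $i$ and position $q$ of column rung $j$ is
\[
  i+jN+\min\{p+q,\,2\Lambda-p-q\} ~=~ i+jN+\Lambda-|p+q-\Lambda|.
\]
Indeed, the two values in the minimum come from the paths that use a single rail. A path that changes rails on the way needs at least $i+jN+\Lambda$ edges.

Fix $s\in\{-1,0,1\}$. For each entry $A_{ik}=1$, attach a leaf to position $k+1$ of row rung $i$. For each entry $B_{k'j}=1$, attach a leaf to position $\Lambda-k'-1+s$ of column rung $j$. All these positions are interior to their rungs. The pairs formed by an $A$-leaf and a $B$-leaf have the generating function
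\[
  \Phi_s ~=~ \sum_{i,j,k,k'}A_{ik}B_{k'j}\,z^{\,i+jN+\Lambda+2-|k-k'+s|}.
\]
Leaves do not change the distances between other vertices. Thus $\Phi_s$ is obtained by inclusion--exclusion from the Hosoya polynomials of the graphs with both kinds of leaves, with one kind only, and with no leaves. For the three values of $s$ this involves eight graphs. Each is a subdivided ladder with pendant leaves, so it has the stated properties.

For an integer $\kappa$, the expression $z^{-|\kappa+1|}+z^{-|\kappa-1|}-(z+z^{-1})z^{-|\kappa|}$ equals $z^{-1}-z$ if $\kappa=0$, and vanishes otherwise. Hence
\[
  \Phi_1+\Phi_{-1}-(z+z^{-1})\Phi_0 ~=~ (z^{-1}-z)\,z^{\Lambda+2}\sum_{i,j}(AB)_{ij}\,z^{i+jN}.
\]
Dividing by $z^{-1}-z$ takes $O(N^2)$ time. The exponents $i+jN$ are distinct, so we can read off $AB$.
\end{proof}

An $O(n^c)$-time algorithm for the distance distribution of these graphs therefore multiplies $0/1$ matrices in $O(N^{2c})$ time. Any exponent $c<3/2$, below that of Gaspers and Lau~\cite{GL}, would give subcubic matrix multiplication, and $c=1+o(1)$ would give time $N^{2+o(1)}$.

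\section{Conclusions}

The weights $x$ and $y$ give two extensions at no extra cost. Taking them to be indicator vectors, we obtain the distribution of the distances between any two prescribed sets of vertices. If a connected planar graph has positive integer edge lengths with sum $L$, we can subdivide the edges and give weight $0$ to the new vertices. Both problems are then solved in $\tO(L^{9/5})$ expected time.

Several questions remain. We do not know whether the planar bound can be derandomized, or how close it can be brought to $n^{3/2}$. For minor-free graphs, our saving in the exponent is of order $1/h^2$, while a saving of order $1/h$ is known for the Wiener index~\cite{LW}. Finally, our algorithms do not cover directed graphs: the short ranges of the exponents rely on the fact that, in an undirected graph, the distances from a fixed vertex to the two ends of an edge differ by at most one.

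\begin{thebibliography}{99}

\bibitem{AST} N.~Alon, P.~Seymour, and R.~Thomas. A separator theorem for graphs with an excluded minor and its applications. In \emph{Proc.\ STOC}, 1990.

\bibitem{Awe} B.~Awerbuch. Complexity of network synchronization. \emph{J.~ACM}, 32(4), 1985.

\bibitem{BS} W.~Baur and V.~Strassen. The complexity of partial derivatives. \emph{Theoret.\ Comput.\ Sci.}, 22, 1983.

\bibitem{BL} A.~Bj\"orklund and A.~Lingas. Fast Boolean matrix multiplication for highly clustered data. In \emph{Proc.\ WADS}, 2001.

\bibitem{BRV} P.~Boldi, M.~Rosa, and S.~Vigna. HyperANF: approximating the neighbourhood function of very large graphs on a budget. In \emph{Proc.\ WWW}, 2011.

\bibitem{Cab19} S.~Cabello. Subquadratic algorithms for the diameter and the sum of pairwise distances in planar graphs. \emph{ACM Trans.\ Algorithms}, 15(2), 2019.

\bibitem{Cab22} S.~Cabello. Computing the inverse geodesic length in planar graphs and graphs of bounded treewidth. \emph{ACM Trans.\ Algorithms}, 18(2), 2022. arXiv:1908.01317.

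\bibitem{CKa} D.~G. Cantor and E.~Kaltofen. On fast multiplication of polynomials over arbitrary algebras. \emph{Acta Inform.}, 28, 1991.

\bibitem{CCGKLZ} T.~M. Chan, H.-C. Chang, J.~Gao, S.~Kisfaludi-Bak, H.~Le, and D.~W. Zheng. Truly subquadratic time algorithms for diameter and related problems in graphs of bounded VC-dimension. In \emph{Proc.\ FOCS}, 2025.

\bibitem{GFI} K.~Choromanski et al. Efficient graph field integrators meet point clouds. arXiv:2302.00942, 2023.

\bibitem{FTFI} K.~Choromanski et al. Fast tree-field integrators: from low displacement rank to topological transformers. arXiv:2406.15881, 2024.

\bibitem{GenusSink} K.~Choromanski, D.~Long, A.~Parashar, and D.~Saha. Near-linear time generalized Sinkhorn algorithms for bounded genus graphs. arXiv:2605.09782, 2026.

\bibitem{CJS} R.~Clifford, M.~Jalsenius, and B.~Sach. Tight cell-probe bounds for online Hamming distance computation. arXiv:1207.1885, Appendix~A, 2012.

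\bibitem{CK} E.~Cohen and H.~Kaplan. Spatially-decaying aggregation over a network. \emph{J.~Comput.\ Syst.\ Sci.}, 73(3), 2007.

\bibitem{Fre} G.~N. Frederickson. Fast algorithms for shortest paths in planar graphs, with applications. \emph{SIAM J.\ Comput.}, 16(6), 1987.

\bibitem{FMW} V.~Fredslund-Hansen, S.~Mozes, and O.~Weimann. A tight bound for facial distance patterns in planar graphs. arXiv:2608.07187, 2026.

\bibitem{FMWN} V.~Fredslund-Hansen, S.~Mozes, and C.~Wulff-Nilsen. Truly subquadratic exact distance oracles with constant query time for planar graphs. In \emph{Proc.\ ISAAC}, 2021.

\bibitem{GL} S.~Gaspers and J.~Lau. Minimizing and computing the inverse geodesic length on trees. In \emph{Proc.\ ISAAC}, 2019.

\bibitem{GKMSW} P.~Gawrychowski, H.~Kaplan, S.~Mozes, M.~Sharir, and O.~Weimann. Voronoi diagrams on planar graphs, and computing the diameter in deterministic $\tO(n^{5/3})$ time. \emph{SIAM J.\ Comput.}, 50(2), 2021.

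\bibitem{Hosoya} H.~Hosoya. On some counting polynomials in chemistry. \emph{Discrete Appl.\ Math.}, 19, 1988.

\bibitem{KP} B.~Keszegh and D.~P\'alv\"olgyi. An abstract approach to polychromatic coloring: shallow hitting sets in ABA-free hypergraphs and pseudohalfplanes. \emph{J.~Comput.\ Geom.}, 10(1), 2019.

\bibitem{LW} H.~Le and C.~Wulff-Nilsen. VC set systems in minor-free (di)graphs and applications. In \emph{Proc.\ SODA}, 2024. arXiv:2304.01790.

\bibitem{LP} J.~Li and M.~Parter. Planar diameter via metric compression. In \emph{Proc.\ STOC}, 2019.

\bibitem{MVV} K.~Mulmuley, U.~V. Vazirani, and V.~V. Vazirani. Matching is as easy as matrix inversion. \emph{Combinatorica}, 7(1), 1987.

\bibitem{RV} L.~Roditty and V.~Vassilevska Williams. Fast approximation algorithms for the diameter and radius of sparse graphs. In \emph{Proc.\ STOC}, 2013.

\bibitem{ZP} D.~W. Zheng and D.~Prigan. Faster planar diameter using pseudoline envelopes. arXiv:2611.05019, 2026.

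\end{thebibliography}

\end{document}
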